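# A short proof that globally rigid point clouds are determined by their barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beers, Harrington, Leygonie, Lim and Theran proved that a generic point cloud whose critical graph is globally rigid is determined by its Vietoris–Rips barcode. The difficulty lies in the unlabeled global rigidity theorem of Gortler, Theran and Thurston, which they cite. We give a short proof of both theorems that assumes no result from rigidity theory. The key step is that a finite graph cannot have exactly one vertex of odd degree.

## 1. Introduction

A *point cloud* is a tuple $P=(P_1,\dots,P_n)$ of distinct points in $\mathbb R^d$. Its Vietoris–Rips complex at scale $r$ consists of the subsets of diameter at most $2r$. Its *barcode* is the persistent homology of this filtration, in all degrees, over a fixed field. The *critical graph* $G_P$ has vertex set $[n]$, and $ij$ is an edge when $\frac12|P_i-P_j|$ is an endpoint of a bar.

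Two tuples of points are *congruent* if corresponding distances agree, and *isometric* if they are congruent after a relabeling. For a graph $G$ on $[n]$, the pair $(G,P)$ is *globally rigid* if every tuple in $\mathbb R^d$ that gives each edge of $G$ the same length as $P$ does is congruent to $P$.

We prove the main identifiability theorem of [1].

**Theorem 1** ([1, Theorem 3]). *Let $d\ge2$ and $n\ge d+2$. The following holds for all point clouds $P$ outside a proper algebraic subset of $\mathbb R^{nd}$. If $(G_P,P)$ is globally rigid, then every $n$-point cloud in $\mathbb R^d$ with the same barcode as $P$ is isometric to $P$.*

Call a tuple or matrix *generic* if its coordinates are algebraically independent over $\mathbb Q$. In [1], Theorem 1 is deduced in a few lines from the next result, which we also prove in full.

**Theorem 2** (Gortler–Theran–Thurston [9]). *Let $d\ge2$ and $n\ge d+2$. Let $G$ and $H$ be simple graphs on $[n]$, each with edges numbered $1,\dots,m$. Let $P\in\mathbb R^{nd}$ be generic with $(G,P)$ globally rigid, and let $Q\in\mathbb R^{nd}$ be arbitrary. Suppose that, for every $e$, edge $e$ has the same length in $(G,P)$ and in $(H,Q)$. Then, after relabeling the vertices of $(H,Q)$, the numbered graphs coincide and $Q$ is congruent to $P$.*

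### Previous proofs

Boutin and Kemper [3] treated complete graphs. The proof of Theorem 2 in [9] passes to the complex variety of squared edge lengths. It recognizes the lengths of $(d-1)$-dimensional configurations by counting the closures of generic Gauss fibers through a point, and then inducts on the dimension. It relies on:

- the characterization of generic global rigidity by equilibrium stresses, due to Connelly [4] and Gortler, Healy and Thurston [8];
- the transfer of global rigidity to complex space [10];
- the coning theorem [5];
- theorems of Hendrickson [11] and Whitney [15].

Garamvölgyi, Gortler and Jordán [6] later removed the assumption on the number of vertices of $H$ when $Q$ is generic. They also use Gauss fibers and the stress characterization. I know of no earlier proof for general $d$ that avoids these tools.

### What is new

The theorems are known, and the contribution is the proof. One parity argument on a real curve (Lemma 4), together with linear algebra, replaces the Gauss fibers, the stress characterization, the passage to complex space, and coning. We do not even use that global rigidity is a generic property.

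The idea is to flatten the last coordinate of $Q$. The squared edge lengths then move along a line $\ell(t)$, with $Q$ at $t=1$ and its projection at $t=0$. Follow the realizations of $G$ with these lengths, starting from the unique one at $t=1$. They cannot return to $t=1$. They cannot escape to $t=-\infty$, because squared lengths are nonnegative. Real algebraic curves have no endpoints, so the realization of $G$ must become flat somewhere. A dimension count shows that this can happen only at $t=0$. Thus $G$ and $H$ share a set of edge lengths one dimension lower.

### Credit

The plan of descending to dimension one and finishing with Whitney's argument is from [9], which credits the induction to [7]. Parity also appears in [8], as a mod 2 degree on a space defined by stresses. Lemma 5 is a form of Jordán's theorem [12] that rigidity in $\mathbb R^{k+1}$ implies global rigidity in $\mathbb R^k$. We prove it directly, starting from an observation of Connelly [4]. Steps 1 and 4 in Section 5 are the classical arguments for the theorems of Hendrickson and Whitney. The reduction in Section 6 is that of [1].

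## 2. Three textbook facts

**(F1) Tarski–Seidenberg** [2, Ch. 5]. Let $S\subseteq\mathbb R^M$ be defined by a first-order formula in polynomial equations and inequalities over a subfield $F\subseteq\mathbb R$. Then some nonzero polynomial over $F$ vanishes on the boundary of $S$. (Eliminate the quantifiers and multiply the nonzero polynomials that occur.)

In particular, a property defined over $\mathbb Q$ that holds at a generic point holds near that point. Also, a number uniquely specified by a formula over $F$ is algebraic over $F$.

**(F2) Derivations** [13, Ch. VIII, §5]. A derivation is an additive map $\delta:\mathbb R\to\mathbb R$ with $\delta(ab)=a\,\delta b+b\,\delta a$. We apply derivations entrywise. Their values on an algebraically independent set can be prescribed arbitrarily, and these values linearly determine the values on all numbers algebraic over that set. Hence, for a finite real tuple $a$,
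$$\Delta(a):=\{\delta a:\delta\text{ a derivation}\}$$
is a real vector space of dimension $\operatorname{td}(a)$, the transcendence degree of $\mathbb Q(a)$ over $\mathbb Q$.

**(F3) Real curves** [2, §§2.8, 9.2, 9.5], [14, Lemma 3.3]. A semialgebraic set has the same dimension as its Zariski closure. A compact semialgebraic set of dimension one is homeomorphic to a finite graph. A real algebraic set of dimension one has an even number of half-branches at every point.

## 3. Gram matrices

Put $N=n-1$ and let $1\le k\le N$. Translate the last point of a configuration in $\mathbb R^k$ to the origin, and write the other points as the rows of a matrix $p\in\mathbb R^{N\times k}$. Congruence classes then correspond to the elements of
$$S_k=\{pp^\top:p\in\mathbb R^{N\times k}\},$$
the positive semidefinite matrices of rank at most $k$.

Orient the edges of $G$. Let $B_G$ be its signed edge–vertex incidence matrix with the last column deleted, and define $B_H$ likewise. For symmetric $N\times N$ matrices $X$, put
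$$g(X)=\operatorname{diag}(B_GXB_G^\top),\qquad h(X)=\operatorname{diag}(B_HXB_H^\top).$$
These are linear maps to $\mathbb R^m$ with integer coefficients, independent of the orientations. The vectors $g(pp^\top)$ and $h(pp^\top)$ list the squared edge lengths.

For $p\in\mathbb R^{N\times k}$, let
$$T_p=\{pw^\top+wp^\top:w\in\mathbb R^{N\times k}\}.$$
Use an orthonormal basis adapted to the column space $\operatorname{col}p$. It shows that $T_p$ consists of the symmetric matrices whose quadratic form vanishes on $(\operatorname{col}p)^\perp$. So if $p$ has rank $r$, then
$$\dim T_p=D_r:=Nr-\binom r2 .$$
Note that $D_r-D_{r-1}=n-r$.

Call $G$ *$k$-rigid* if $g$ is injective on $T_p$ for a generic $p\in\mathbb R^{N\times k}$. This says that $w\mapsto g(pw^\top+wp^\top)$ has rank $D_k$. The minors of this map are integer polynomials in $p$, so the choice of generic $p$ is irrelevant. Deleting a column of $p$ shrinks $T_p$, so $k$-rigid implies $(k-1)$-rigid. This definition and the next lemma apply equally to $H$ and $h$.

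**Lemma 3.** *Let $p\in\mathbb R^{N\times k}$ and $\ell=g(pp^\top)$.*

*(a) We have $\operatorname{td}(\ell)\le D_k$.*

*(b) If $p$ is generic, then $\Delta(pp^\top)=T_p$ and $\Delta(\ell)=g(T_p)$. In this case $\operatorname{td}(\ell)=D_k$ if and only if $G$ is $k$-rigid.*

*(c) If $\operatorname{td}(\ell)=D_k$, then $pO$ is generic for some orthogonal matrix $O$.*

*Proof.* We have $\delta(pp^\top)=p(\delta p)^\top+(\delta p)p^\top$, and $\delta$ commutes with $g$. Thus $\Delta(\ell)\subseteq g(T_p)$, which gives (a). If $p$ is generic, then $\delta p$ is arbitrary, which gives (b).

In (c), the same inclusion forces $p$ to have rank $k$. Take $O=(I-A)(I+A)^{-1}$, where $A$ is skew-symmetric with $\binom k2$ entries algebraically independent over $\mathbb Q(p)$. We can recover $A$ rationally from $p$ and $pO$. So $pO$ has transcendence degree $\binom k2$ over $\mathbb Q(p)$, and at least that over the subfield $\mathbb Q(\ell)$. Since $\mathbb Q(\ell)\subseteq\mathbb Q(pO)$, we get $\operatorname{td}(pO)\ge D_k+\binom k2=Nk$. ∎

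## 4. Going down one dimension

The first lemma produces a realization one dimension lower. The second shows that it is unique.

**Lemma 4 (flattening).** *Let $2\le k\le n-2$, let $G$ be connected, and let $H$ be $k$-rigid. Let $q=(y,x)\in\mathbb R^{N\times k}$ be generic, with last column $x$. If $h(qq^\top)$ has exactly one $g$-preimage in $S_k$, then $h(yy^\top)\in g(S_{k-1})$.*

*Proof.* For $t\in\mathbb R$, put $\ell(t)=h(yy^\top+t\,xx^\top)$.

*First, $\ell(t)\notin g(S_{k-1})$ when $t\ne0$.* For any derivation $\delta$,
$$\delta(\ell(t))=h(qw^\top+wq^\top)+(\delta t)\,h(xx^\top),\qquad\text{where } w=(\delta y,\ t\,\delta x).$$
Since $q$ is generic and $t\neq0$, every $w$ occurs. Hence $h(T_q)\subseteq\Delta(\ell(t))+\mathbb R\,h(xx^\top)$, and
$$\operatorname{td}(\ell(t))\ge D_k-1>D_{k-1},$$
because $n-k\ge2$. Lemma 3(a) gives the claim.

*Second, $\ell(t)\in g(S_{k-1})$ for some $t$.* Suppose not. Consider the real algebraic set
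$$Z=\{(t,X):X=X^\top,\ \operatorname{rank}X\le k,\ g(X)=\ell(t)\}$$
and its closed subset $Z^+$ where $X\in S_k$. We make three observations.

1. *$Z^+$ is open in $Z$.* By our supposition, each matrix occurring in $Z^+$ has $k$ positive eigenvalues. So does every nearby symmetric matrix, which is therefore positive semidefinite if its rank is at most $k$.

2. *$Z^+\cap\{t\le1\}$ is compact.* On this set, $0\le\ell(t)\le\ell(1)$ entrywise. The first inequality bounds $t$ from below, since $h(xx^\top)$ has positive entries. The second bounds the edge lengths, and hence bounds $X$, since $G$ is connected.

3. *For small $\varepsilon>0$, the set $\gamma=Z^+\cap\{1-\varepsilon\le t\le1\}$ is an arc parametrized by $t$.* By (F1), the uniqueness hypothesis holds for all configurations near $q$. In particular it holds for $(y,\sqrt t\,x)$ with $t$ near $1$. So $t:\gamma\to[1-\varepsilon,1]$ is a continuous bijection from a compact set, and thus a homeomorphism.

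Let $C\subseteq Z$ be the Zariski closure of the semialgebraic arc $\gamma$. By (F3) and observation 2, $C$ has dimension one and
$$\Gamma=C\cap Z^+\cap\{t\le1\}$$
is a finite graph. By observation 3, $\Gamma$ has exactly one point with $t=1$, and this point has degree one. By observation 1, $\Gamma$ coincides with $C$ near each of its other points, so those points have even degree. Thus $\Gamma$ has exactly one vertex of odd degree, which is impossible.

Together, the two claims give $\ell(0)\in g(S_{k-1})$. ∎

**Lemma 5 (uniqueness).** *Let $1\le k<N$ and let $G$ be $(k+1)$-rigid. If $\operatorname{td}(\ell)=D_k$, then $\ell$ has at most one $g$-preimage in $S_k$.*

*Proof.* Let $g(uu^\top)=g(vv^\top)=\ell$ with $u,v\in\mathbb R^{N\times k}$. By Lemma 3 we may take each of $u$ and $v$ to be generic, and then
$$g(T_u)=\Delta(\ell)=g(T_v).$$
Choose a column $z$ such that $(u,z)$ is generic. Then $g$ is injective on $T_{(u,z)}$, which contains $T_u$.

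Let $a$ be a column of $v$, and put $M=az^\top+za^\top$. Since $M\in T_v$, we have $g(M)\in g(T_u)$. Since also $M\in T_{(u,z)}$, injectivity gives $M\in T_u$. So $(a^\top\xi)(z^\top\xi)=0$ for all $\xi\perp\operatorname{col}u$. As $z\notin\operatorname{col}u$, this forces $a\in\operatorname{col}u$.

Thus both $uu^\top$ and $vv^\top$ lie in $T_u$, and injectivity gives $uu^\top=vv^\top$. ∎

## 5. Proof of Theorem 2

**Step 1: $G$ is 3-connected.** Suppose that deleting a set $W$ of at most two vertices disconnects $G$. Since $d\ge2$ and no three points of $P$ are collinear, some hyperplane contains the points indexed by $W$ and no other point of $P$. Reflect one component of $G-W$ in this hyperplane. This preserves all edge lengths but changes the distances from that component to the others, contradicting global rigidity.

**Step 2: both graphs are $d$-rigid.** Let $p,q\in\mathbb R^{N\times d}$ represent $P,Q$. Then $p$ is generic, and
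$$\ell:=g(pp^\top)=h(qq^\top).$$
Global rigidity says that $pp^\top$ is the only $g$-preimage of $\ell$ in $S_d$. By (F1), its entries are algebraic over $\mathbb Q(\ell)$. Hence $\operatorname{td}(\ell)=\operatorname{td}(pp^\top)=D_d$. By Lemma 3(c), applied to $h$, we may assume that $q$ is generic. By Lemma 3(b), both $G$ and $H$ are $d$-rigid, and so $k$-rigid for all $k\le d$.

**Step 3: descent to the line.** Let $q_k$ consist of the first $k$ columns of $q$, and put $\ell_k=h(q_kq_k^\top)$. By Lemma 3(b), $\operatorname{td}(\ell_k)=D_k$.

For $k=d,d-1,\dots,1$, the vector $\ell_k$ has exactly one $g$-preimage in $S_k$. Indeed, this holds for $k=d$. If it holds for some $k\ge2$, then Lemma 4 gives existence for $k-1$, and Lemma 5 gives uniqueness.

At $k=1$ we obtain $u\in\mathbb R^N$ with $g(uu^\top)=h(q_1q_1^\top)$, and $u$ is generic by Lemma 3(c). The entries of $B_Gu$ and $B_Hq_1$ agree up to sign. Reorient the edges of $G$ so that $B_Gu=B_Hq_1$. Applying all derivations gives
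$$\operatorname{col}B_G=\Delta(B_Gu)=\Delta(B_Hq_1)=\operatorname{col}B_H .$$
So the rows of $B_G$ and of $B_H$ satisfy the same linear relations. The minimal dependent sets of rows are the cycles of the graph. Therefore $G$ and $H$ have the same cycles, viewed as sets of edge numbers.

**Step 4: recovering the vertices.** Fix a vertex $i$ of $G$, and let $E_i$ be the set of numbers of the edges of $G-i$. By Step 1, $G-i$ is 2-connected, so any two of its edges lie on a common cycle within $E_i$. Hence $E_i$ is also the edge set of a connected subgraph $H_i$ of $H$. The maximal cycle-free subsets of $E_i$ have $n-2$ elements, so $H_i$ has $n-1$ vertices. Let $\pi(i)$ be the vertex it misses.

An edge $e\notin E_i$ lies on no cycle within $E_i\cup\{e\}$ in $G$, and hence on none in $H$. So it cannot have both ends in $H_i$. It follows that edge $e$ meets $i$ in $G$ if and only if it meets $\pi(i)$ in $H$.

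Distinct vertices of a 3-connected simple graph meet distinct sets of edges, so $\pi$ is a permutation. It carries each edge of $G$ to the edge of $H$ with the same number. Thus $(Q_{\pi(1)},\dots,Q_{\pi(n)})$ gives $G$ the same edge lengths as $P$, and is congruent to $P$ by global rigidity. ∎

## 6. Proof of Theorem 1

Let $\mathcal E$ be the set of $P\in\mathbb R^{nd}$ for which at least one of the following holds:

- two of the $\binom n2$ distances coincide;
- some $G,H,Q$ satisfy all the hypotheses of Theorem 2, except possibly the genericity of $P$, but not its conclusion.

There are finitely many numbered graphs, so $\mathcal E$ is defined by a first-order formula over $\mathbb Q$. By Theorem 2 it contains no generic point. Generic points are dense, so $\mathcal E$ lies in its own boundary. By (F1), it lies in a proper algebraic set.

Let $P\notin\mathcal E$ be a point cloud with $(G_P,P)$ globally rigid, and let $Q$ have the same barcode. At positive scales, the Vietoris–Rips complex of $Q$ changes only at half the distance between two of its points. So each edge length of $(G_P,P)$, being twice an endpoint of a bar, is a distance in $Q$.

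For each edge of $G_P$, choose a pair of points of $Q$ at that distance. The chosen pairs are distinct because the lengths are distinct. They form a simple numbered graph $H$ on $[n]$ such that $(H,Q)$ and $(G_P,P)$ have the same edge lengths. Since $P\notin\mathcal E$, the clouds $P$ and $Q$ are isometric. ∎

## Appendix: the local Čech theorem

For completeness we include the companion identifiability statement of [1]. It is independent of the above, and the argument is a condensed form of theirs.

Let $\rho_\sigma(P)$ be the radius of the smallest ball containing the points indexed by $\sigma\subseteq[n]$. The Čech complex at scale $r$ is $\{\sigma:\rho_\sigma(P)\le r\}$. Call $\sigma$ *critical* if $\rho_\sigma(P)$ is an endpoint of a Čech bar and $\rho_\tau(P)<\rho_\sigma(P)$ for every proper face $\tau$. The critical hypergraph is *rigid* at $P$ if every nearby $Q$ that gives each critical simplex the same circumradius is congruent to $P$.

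**Theorem 6** ([1, Theorem 4]). *For $P$ outside a proper algebraic set, the critical hypergraph is rigid at $P$ if and only if every nearby cloud with the same Čech barcode is isometric to $P$.*

*Proof.* By (F1), each $P$ outside a proper algebraic set has a neighborhood $U$ on which every comparison $\rho_\sigma\le\rho_\tau$ has constant truth value. All $Q\in U$ then produce the same chain of complexes $K_0\subsetneq K_1\subsetneq\cdots$, at scales $r_0(Q)<r_1(Q)<\cdots$.

The barcode of $Q$ is the barcode of this chain with each index $j$ replaced by $r_j(Q)$. So it equals the barcode of $P$ exactly when $r_j(Q)=r_j(P)$ for each index $j$ that is an endpoint. The critical simplices are the minimal simplices entering at those indices. The condition is therefore that $\rho_\sigma(Q)=\rho_\sigma(P)$ for all critical $\sigma$.

An enclosing ball is the smallest one exactly when its center lies in the convex hull of the points on its boundary. By Carathéodory's theorem, some affinely independent subset of those points has the same smallest ball. For critical $\sigma$ and $Q\in U$, that subset must be all of $\sigma$. So the points are affinely independent and $\rho_\sigma(Q)$ is their circumradius.

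Finally, if $Q\in U$ is isometric to $P$, then the two clouds have the same multiset of distances, and the pairs are ordered by distance in the same way. So they are congruent. The two conditions in the theorem therefore coincide. ∎
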